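\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A Wronskian, a Hessian and $\PP(1,3,8)$]{A Wronskian, a Hessian and the weighted projective plane $\PP(1,3,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koziarz, Rito and Roulleau proved that Deraux's quotient of an Abelian surface $A$ by a group of order $48$ is the weighted projective plane $\PP(1,3,8)$. We give a short proof which constructs the quotient map directly. The coordinate of weight $1$ is the equation of an invariant genus $2$ curve in $A$. The coordinates of weights $3$ and $8$ extend the Wronskian of that curve and the Hessian of its binary sextic.
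\newline $2020$ MSC: 14L30 (14K25 14H45 20H15)
\end{abstract}

\maketitle

\section{Introduction.}

Few non-arithmetic lattices in $PU(2,1)$ are known, and it is useful to have algebraic models for their ball quotients. Deraux \cite{Deraux} obtains three such quotients from the Abelian surface
\[
A=\CC^2/\ZZ[i\sqrt2]^2
\]
and a group $G_{48}\simeq GL_2(\FF_3)$ of automorphisms of $A$ generated by three affine reflections. They appear as orbifold structures on birational models of $A/G_{48}$. He finds that $A/G_{48}$ has the same singularities as $\PP(1,3,8)$, which raises the question of an isomorphism.

That question is an instance of a conjecture of Bernstein and Schwarzman \cite{BS}: the quotient of $\CC^n$ by an irreducible crystallographic complex reflection group should be a weighted projective space. Groups of Coxeter type are studied in \cite{Looijenga,BS}, most groups of rank $2$ in \cite{KTY}, and the group attached to the Klein quartic by Markushevich and Moreau \cite{MM}. Rains \cite{Rains} proves the whole conjecture by going through the classification, with computer calculations for a number of the primitive groups.

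Deraux's case was first settled by Koziarz, Rito and Roulleau. The purpose of this note is to give a simpler proof of their main theorem:

\begin{thmx}[\cite{KRR}]\label{thm:main}
There is an isomorphism $A/G_{48}\simeq\PP(1,3,8)$.
\end{thmx}

The proof in \cite{KRR} uses the classifications of Fujiki and Popov to identify $G_{48}$ with the automorphism group of the Bolza curve $\theta$, acting on its Jacobian. It then combines the list of torsion points on $\theta$ with Deraux's tables of isotropy groups to find a $(-1)$-curve in the minimal resolution of $A/G_{48}$. Finally the resolutions of $A/G_{48}$ and of $\PP(1,3,8)$ are compared by contracting both to a Hirzebruch surface.

We keep from \cite{KRR} the idea of using an invariant genus $2$ curve $\theta\subset A$, but need none of these steps. The curve is obtained directly from the three generators. Like every genus $2$ curve, it carries a section of $3K_\theta$, the Wronskian, and a section of $8K_\theta$, the Hessian of its sextic, and these have no common zero. They extend to invariant sections of $\OO_A(3\theta)$ and $\OO_A(8\theta)$. Together with the equation of $\theta$, this gives an invariant finite morphism $A\to\PP(1,3,8)$ of degree
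\[
1\cdot3\cdot8\cdot\theta^2=48,
\]
which can only be the quotient map.

The tools are classical. The sextic and its Hessian are here the octahedral forms of Klein \cite{Klein}. Lifting coordinates from an ample divisor is a standard technique, see e.g.\ \cite{Mori}. Recognizing a quotient from invariants of suitable degrees with no common zero is familiar for finite reflection groups, and Rains uses that criterion for Abelian varieties \cite[Sections 1 and 2.2]{Rains}. What we add is that on $\theta$ both the existence of the invariants and the absence of common zeros become evident. The later results of \cite{KRR}, on the branch curve and on a further orbifold quotient, are not discussed here.

Section 2 recalls Deraux's generators and produces the curve $\theta$. Section 3 introduces the two pluricanonical forms. In section 4 we extend them to $A$ and prove Theorem \ref{thm:main}. Apart from textbook facts, we use only the definition of $G_{48}$ and its order, which is rechecked in Remark \ref{rem:order}.

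\section{The action of $G_{48}$ on $A$ and an invariant genus $2$ curve}

\subsection{The three reflections}

Put $r=i\sqrt2$ and $\Lambda=\ZZ[r]^2$, so that $A=\CC^2/\Lambda$. By definition \cite[Section 4]{Deraux}, $G_{48}$ is the order $48$ group of automorphisms of the variety $A$ generated by
\begin{align*}
R_1(z)&=\bigl(z_1,\ (1-r)z_1-z_2\bigr),\\
R_2(z)&=\bigl((r-1)z_1+2z_2,\ (1+r)z_1+(1-r)z_2\bigr),\\
R_3(z)&=\bigl(z_1-(1+r)z_2+\tfrac{1+r}{2},\ 1-z_2\bigr).
\end{align*}
We use twice the Hermitian form given there, and its normalized imaginary part:
\[
h(z,z')={}^t\overline{z'}\begin{pmatrix}2&-1-r\\-1+r&2\end{pmatrix}z,
\qquad E=\frac{1}{\sqrt2}\operatorname{Im}h .
\]
The matrix has determinant $1$ and trace $4$, so $h$ is positive definite. The alternating form $E$ is integral on $\Lambda$, and it is unimodular. Indeed $h(z,\lambda)=-E(z,r\lambda)+rE(z,\lambda)$, so $E(z,\Lambda)\subset\ZZ$ implies $h(z,\Lambda)\subset\ZZ[r]$, hence $z\in\Lambda$.

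Consider the vectors $\alpha_1=(0,1)$, $\alpha_2=(r,1)$, $\alpha_3=(1+r,2)$. One has
\begin{equation}\label{eq:forms}
h(z,\alpha_1)=(r-1)z_1+2z_2,\qquad h(z,\alpha_2)=-(1+r)z_1+rz_2,\qquad h(z,\alpha_3)=z_2 .
\end{equation}
With $\delta_1=\delta_2=0$ and $\delta_3=1$, the generators therefore read
\begin{equation}\label{eq:gens}
R_j(z)=B_jz+\tfrac{\delta_j}{2}\alpha_j,\qquad\text{where } B_jz=z-h(z,\alpha_j)\alpha_j .
\end{equation}
Since $h(\alpha_j,\alpha_j)=2$, each $B_j$ is a reflection of order $2$ preserving $h$ and $\Lambda$. In particular, the determinant $\varepsilon(g)$ of the linear part of any $g\in G_{48}$ is $\pm1$.

\subsection{An invariant theta divisor}

A \emph{semicharacter} is a map $\chi:\Lambda\to U(1)$ such that $\chi(\lambda+\mu)=(-1)^{E(\lambda,\mu)}\chi(\lambda)\chi(\mu)$. The Appell--Humbert theorem attaches to it a line bundle $L(\chi)$ on $A$ with Hermitian form $h/\sqrt2$. We recall two standard facts.

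\begin{itemize}
\item[a)] Let $g(z)=Bz+t$, where $B$ preserves $h$ and $\Lambda$. Then $g^*L(\chi)\simeq L(\chi')$, with $\chi'(\lambda)=\chi(B\lambda)\,e^{2\pi iE(t,B\lambda)}$ \cite[Lemmas 2.3.2 and 2.3.4]{BL}.
\item[b)] As $h$ is positive definite and $E$ is unimodular, $L(\chi)$ is a principal polarization. It is ample and its linear system consists of a single divisor $\theta$, with $\theta^2=2$. This divisor is either a smooth genus $2$ curve, or the union of two elliptic curves meeting at one point \cite[Corollary 11.8.2]{BL}.
\end{itemize}

\begin{prop}\label{prop:curve}
The group $G_{48}$ preserves a smooth genus $2$ curve $\theta\subset A$, which is ample and satisfies $\theta^2=2$.
\end{prop}

\begin{proof}
Modulo $2\Lambda$, the vectors $\alpha_1,r\alpha_1,\alpha_3,r\alpha_3$ are $(0,1),(0,r),(1+r,0),(r,0)$, so they form a basis of $\Lambda/2\Lambda$. A quadratic form $q:\Lambda/2\Lambda\to\FF_2$ with
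\[
q(\lambda+\mu)=q(\lambda)+q(\mu)+E(\lambda,\mu)
\]
can be prescribed arbitrarily on a basis. We choose it so that
\begin{equation}\label{eq:q}
q(\alpha_j)=0,\qquad q(r\alpha_j)=\delta_j
\end{equation}
for $j=1,3$. Then \eqref{eq:q} also holds for $j=2$, because $\alpha_2\equiv\alpha_1+r\alpha_3$ and $r\alpha_2\equiv r\alpha_1$ modulo $2\Lambda$, and $E(\alpha_1,r\alpha_3)=-1$.

Let $\chi=(-1)^q$. Fix $j$ and $\lambda\in\Lambda$, and write $m=h(\lambda,\alpha_j)=a+br$ with $a,b\in\ZZ$. Since $E(\alpha_j,r\alpha_j)=-2$ is even, \eqref{eq:q} gives $q(m\alpha_j)=\delta_jb$. Moreover $h(\lambda,m\alpha_j)=|m|^2$ is real and $h(B_j\lambda,\alpha_j)=-m$. Thus
\[
q(B_j\lambda)=q(\lambda-m\alpha_j)=q(\lambda)+\delta_jb,\qquad E(\alpha_j,B_j\lambda)=b .
\]
By a) and \eqref{eq:gens}, the semicharacter of $R_j^*L(\chi)$ takes at $\lambda$ the value $\chi(\lambda)(-1)^{\delta_jb}e^{\pi i\delta_jb}=\chi(\lambda)$. Hence $R_j^*L(\chi)\simeq L(\chi)$ for all $j$, and the unique divisor $\theta$ of $L(\chi)$ is preserved by $G_{48}$.

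If $\theta$ were singular, then by b) it would have a unique singular point, necessarily fixed by $G_{48}$. Let $z\in\CC^2$ represent that point. The two coordinates of each $\alpha_j$ generate the unit ideal of $\ZZ[r]$, so \eqref{eq:gens} gives $h(z,\alpha_j)\in\frac{\delta_j}{2}+\ZZ[r]$. But by \eqref{eq:forms},
\[
r\,h(z,\alpha_3)=(1+r)\,h(z,\alpha_1)+(r-1)\,h(z,\alpha_2),
\]
and we would get $\frac r2\in\ZZ[r]$, which is false.
\end{proof}

\section{The Wronskian and the Hessian of the curve $\theta$}

In this section we work on the curve alone. Let $u,v$ be the restrictions to $\theta$ of $dz_1,dz_2$. They have no common zero, since $\theta$ is embedded in $A$. As $K_\theta$ is non-trivial, they are not proportional, so they form a basis of $H^0(\theta,K_\theta)$. An element $g\in G_{48}$ transforms the pair $(u,v)$ by the matrix of its linear part.

\begin{lem}\label{lem:forms}
There are sections $\omega_3\in H^0(\theta,3K_\theta)$ and $\omega_8\in H^0(\theta,8K_\theta)$ with no common zero, such that $g^*\omega_n=\varepsilon(g)^n\omega_n$ for $n=3,8$ and all $g\in G_{48}$.
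\end{lem}

\begin{proof}
Let $\omega_3=u^2\,d(v/u)$ be the Wronskian of $u,v$. If locally $u=a(t)\,dt$ and $v=b(t)\,dt$, then $\omega_3=(ab'-a'b)\,dt^3$. It is holomorphic, and it is bilinear and alternating in $(u,v)$, so
\[
g^*\omega_3=\varepsilon(g)\,\omega_3=\varepsilon(g)^3\omega_3 .
\]
Moreover
\[
\omega_3^2=f(u,v)
\]
for a binary sextic $f(U,V)$ with simple roots. Indeed, this assertion does not depend on the basis of $H^0(\theta,K_\theta)$. On a model $y^2=p(x)$ of $\theta$, with $p$ squarefree of degree $6$, the basis $dx/y,\ x\,dx/y$ has Wronskian $dx^3/y^2$, whose square is $p(x)(dx/y)^6$.

The Hessian $\Hess(f)=f_{UU}f_{VV}-f_{UV}^2$ is a binary form of degree $8$, and we put
\[
\omega_8=\Hess(f)(u,v).
\]
Let $B$ be the linear part of $g$. Since $\omega_3^2$ is invariant and $v/u$ is non-constant, $f\circ B=f$. The chain rule gives $\Hess(f\circ B)=(\det B)^2\Hess(f)\circ B$, hence $g^*\omega_8=\omega_8=\varepsilon(g)^8\omega_8$.

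A common zero of $\omega_3$ and $\omega_8$ would give a common root of $f$ and $\Hess(f)$ in $\PP^1$. Move a given root of $f$ to $(0:1)$ by a linear change of variables. The root is simple, so $f\equiv cUV^5$ modulo $U^2$ with $c\neq0$, and $\Hess(f)(0,1)=-25c^2\neq0$.
\end{proof}

\section{The quotient map from $A$ to $\PP(1,3,8)$}

\subsection{Extension of the two forms to $A$}

We regard $H^0(A,n\theta)$ as the space of rational functions on $A$ which are regular outside $\theta$ and have a pole of order at most $n$ along $\theta$. The group $G_{48}$ acts on it by pull-back.

If $s$ is a local equation of $\theta$, the Poincar\'e residue of $dz_1\wedge dz_2/s$ is a local generator of $K_\theta$. By adjunction, restriction to $\theta$ is thus a map
\begin{equation}\label{eq:rho}
\rho_n:H^0(A,n\theta)\to H^0(\theta,nK_\theta),\qquad
\rho_n(\varphi)=(s^n\varphi)|_\theta\cdot\Bigl(\Res\frac{dz_1\wedge dz_2}{s}\Bigr)^{n},
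\end{equation}
where the formula does not depend on the choice of $s$.

\begin{lem}\label{lem:lift}
For $n=3,8$ there is a $G_{48}$-invariant function $\varphi_n\in H^0(A,n\theta)$ with $\rho_n(\varphi_n)=\omega_n$.
\end{lem}

\begin{proof}
The cokernel of $\rho_n$ embeds in $H^1(A,(n-1)\theta)$. This group is zero by the Kodaira vanishing theorem, since $K_A$ is trivial and $\theta$ is ample. So there is a $\varphi$ with $\rho_n(\varphi)=\omega_n$.

For $g\in G_{48}$, the function $g^*s$ is again a local equation of $\theta$, and $g^*$ multiplies $dz_1\wedge dz_2$ by $\varepsilon(g)$. Therefore \eqref{eq:rho} and Lemma \ref{lem:forms} give
\[
\rho_n(g^*\varphi)=\varepsilon(g)^{-n}g^*\omega_n=\omega_n .
\]
We take for $\varphi_n$ the average of the functions $g^*\varphi$.
\end{proof}

\subsection{The morphism and its degree}

We can now prove Theorem \ref{thm:main}, in the following form:

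\begin{thm}\label{thm:map}
The map $\Phi=(1:\varphi_3:\varphi_8)$ extends to a morphism $A\to\PP(1,3,8)$, which induces an isomorphism $A/G_{48}\simeq\PP(1,3,8)$.
\end{thm}

\begin{proof}
The map is regular outside $\theta$. Near a point of $\theta$, with local equation $s$, one has
\[
\Phi=(s:s^3\varphi_3:s^8\varphi_8)
\]
in weighted homogeneous coordinates. These three functions are regular. By \eqref{eq:rho}, a common zero would be a common zero of $\omega_3$ and $\omega_8$ on $\theta$, and there is none. Thus $\Phi$ is a morphism, and it is $G_{48}$-invariant because $\varphi_3$ and $\varphi_8$ are.

Consider the morphism
\[
\psi:\PP(1,3,8)\to\PP^2,\qquad(x_1:x_3:x_8)\mapsto(x_1^{24}:x_3^8:x_8^3).
\]
On the chart $x_1=1$, which is $\CC^2$, it is $(x_3,x_8)\mapsto(x_3^8,x_8^3)$, so it has degree $24$. The composition $\psi\circ\Phi$ is defined by the sections $1,\varphi_3^8,\varphi_8^3$ of the ample line bundle $\OO_A(24\theta)$, and these sections have no common zero. It is therefore finite, of degree $(24\theta)^2=2\cdot24^2$. Consequently $\Phi$ is finite and surjective, of degree $48$.

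The quotient map $A\to A/G_{48}$ also has degree $48$. Hence the induced morphism $A/G_{48}\to\PP(1,3,8)$ is finite and birational. Since $\PP(1,3,8)$ is normal, it is an isomorphism.
\end{proof}

\begin{rem}\label{rem:order}
The order of the group $G=\langle R_1,R_2,R_3\rangle$ acting on $A$ need not be taken from \cite{Deraux}. An element acting trivially on $\theta$ fixes $u$ and $v$, so it is a translation with a fixed point, i.e.\ the identity. Thus $G$ embeds in $\operatorname{Aut}(\theta)$ and is finite. This is enough to construct $\Phi$, so $|G|$ divides $\deg\Phi=48$.

On the other hand, $B_1B_3$, $B_1B_2$, $B_1B_2B_3$ have determinants $1,1,-1$ and traces $-1,0,r$, hence orders $3,4,8$. The group of linear parts then contains both a dihedral and a cyclic group of order $8$, so its Sylow $2$-subgroups have order at least $16$. Therefore $48$ divides $|G|$.
\end{rem}

\begin{rem}
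The geometric picture of \cite[Section 4]{KRR} can be read off from $\Phi$. Having $48$ automorphisms, $\theta$ is the Bolza curve $y^2=x^5-x$ \cite{Bolza}. Its image is the curve $x_1=0$. The zeros of $\omega_3$, which are the six Weierstrass points, are sent to the singularity $(0:0:1)$ of type $\frac18(1,3)$. The zeros of $\omega_8$ are sent to the singularity $(0:1:0)$ of type $A_2$.
\end{rem}

\end{document}
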